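# Twisted holographic superconductors at finite noncommutativity: critical field, condensate and vortex lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A noncommutative twist of the bulk fields is known to shift the critical magnetic field of a holographic superconductor. This shift has been computed only to first order in the deformation parameter $\theta$, and from linear equations that leave the condensate undetermined. We remove both restrictions. The exact critical field is $B_c=B_0/(1+\theta B_0)$, where $B_0$ is its undeformed value. For the four-dimensional superconductor we construct the vortex lattice just below $B_c$ and obtain its condensate and free energy to all orders in $\theta$. We then prove that the twist changes the optimal Bravais lattice at every temperature below $T_c$. It is triangular for $-1<\theta B_0\le-1/3$ and rectangular for large $\theta B_0$. The triangular lattice is unstable under shear above an explicit threshold, and at low temperature this instability sets in between $\theta B_0=0.09$ and $0.103$.

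## I. Introduction

The AdS/CFT correspondence [1] turns questions about strongly coupled matter into classical field theory on a black hole background. Superconductivity, or more precisely charged superfluidity, appears as the condensation of a charged scalar outside the horizon [2]. A magnetic field opposes the condensation, and the critical field follows from a linear equation for the lowest Landau level [3].

The linear equation fixes neither the size of the condensate nor its spatial pattern. Both are determined by the first nonlinear correction, as in Abrikosov's theory [4]. Maeda, Natsuume and Okamura [5] derived this correction for a holographic superconductor and found a triangular vortex lattice in the long-wavelength limit. Backreacted numerical solutions also prefer that lattice [6]. For a probe $SU(2)$ condensate, Strydom [7] deduced its optimality from a spectral representation of the interaction and Montgomery's theorem on theta functions [8].

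Potrebić and Gočanin [9] recently introduced noncommutative (NC) gauge theory into this setting by twisting the bulk fields along two Killing directions. Expanding the Seiberg-Witten (SW) map [10] to first order, they obtained
$$B_c=B_0(1-\theta B_0)+O(\theta^2).\tag{1}$$
They left open both the nonperturbative regime and the amplitude of the condensate.

In this work we treat their action without expanding in $\theta$. The resummation of (1) is a short consequence of the NC Landau problem [10,11]. Our main results concern the nonlinear problem, where we combine the expansion of [5] with the lattice states of the NC torus [12,13]. The twist turns out to dilate the reciprocal lattice relative to a $\theta$-independent interaction that changes sign. Lattice energies of this kind can change their minimizer under dilation [14], and we prove that this happens here.

Sec. II collects the exact NC kinematics. Sec. III treats the onset of condensation in the $(2+1)$-dimensional model. Sec. IV treats the onset, condensate and vortex lattice of the $(3+1)$-dimensional model, and Sec. V concludes. The longer proofs are in Appendixes A–C.

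## II. NC Field Theory

The twist generated by $\partial_x$ and $\partial_y$ gives the Moyal product, with $[x,y]_\star=i\theta$ and
$$F(x)\star e^{iky}=F(x-\tfrac{\theta k}{2})e^{iky},\qquad e^{iky}\star F(x)=F(x+\tfrac{\theta k}{2})e^{iky}.\tag{2}$$
With unit AdS radius and the overall constant dropped, the matter action of [9] is
$$S=-\int\!\sqrt{-g}\,\Big[\tfrac14\hat F_{\mu\nu}\star\hat F^{\mu\nu}+\hat D_\mu\hat\Phi\star(\hat D^\mu\hat\Phi)^*+m^2\hat\Phi\star\hat\Phi^*\Big].\tag{3}$$
Here $\hat D_\mu=\partial_\mu-i\hat A_\mu\star$ and $[\hat D_\mu,\hat D_\nu]=-i\hat F_{\mu\nu}\star$. The adjoint derivative is $\nabla_\mu=\partial_\mu-i[\hat A_\mu,\cdot\,]_\star$. As in [9], the metric is fixed. Indices $i,j$ on fields run over $x,y$.

### A. Seiberg-Witten map in a homogeneous field

The NC potential is related to the ordinary one by the flow [10]
$$\partial_\theta\hat A_\mu=-\tfrac14\epsilon^{ij}\{\hat A_i,\partial_j\hat A_\mu+\hat F_{j\mu}\}_\star .$$
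This flow preserves the form
$$\hat A=\phi(z)\,dt+\hat Bx\,dy,\tag{4}$$
where $z$ is the radial coordinate, and it gives $\partial_\theta\phi=0$ and $\partial_\theta\hat B=\hat B^2$. An ordinary field $B>0$ therefore corresponds to
$$\hat B=\frac{B}{1-\theta B},\qquad \sigma\equiv1+\theta\hat B=\frac1{1-\theta B}.\tag{5}$$
We work on the whole range $\theta B<1$ where the flow is regular.

In the background (4), $\nabla_x=\partial_x$ and $\nabla_y=\sigma\partial_y$. We measure lengths and lattice shapes in the covariant coordinates $X^i=x^i+\theta\epsilon^{ij}\hat A_j=(\sigma x,y)$, in which $\nabla_i=\sigma\,\partial/\partial X^i$.

### B. Landau levels and lattice states

With $\hat D_\pm=\hat D_x\pm i\hat D_y$, any gauge field satisfies
$$-\hat D_i\hat D_i=-\hat D_-\hat D_++\hat F_{xy}\star .\tag{6}$$
In the background (4) the $\hat D_\pm$ are ladder operators. The spectrum of (6) is $\hat B,3\hat B,5\hat B,\dots$, and the lowest level is the kernel of $\hat D_+$.

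For $\tau=\tau_1+i\tau_2$ with $\tau_2>0$, let $\Lambda_\tau$ be the unit-area lattice of points $n=(j\tau-k)/\sqrt{\tau_2}$, with $j,k\in\mathbb Z$. It is triangular for $\tau=e^{i\pi/3}$ and rectangular for $\tau_1=0$. Put $b^2=2\pi\hat B\tau_2/\sigma$ and define the plane waves
$$e_n=\exp\Big[\frac{2\pi i\hat B}{b}(j\tau_1-k)x+ijby\Big],\qquad-\nabla_i\nabla_ie_n=p_ne_n,\quad p_n=2\pi\sigma\hat B|n|^2 .\tag{7}$$
Their common period lattice in the $X$ plane has shape $\tau$ and cell area $2\pi/B$, so each cell carries one flux quantum. We write $\langle\cdot\rangle$ for the cell average. It is cyclic, because $\langle e_n\star e_{n'}\rangle=\delta_{n+n',0}$.

The corresponding lowest-level state is
$$\gamma\propto\sum_{l\in\mathbb Z}e^{i\pi\tau_1l^2}\,e^{-\hat B(x-lb/\hat B)^2/2}\star e^{ilby}.\tag{8}$$
As shown in Appendix A, its density, normalized to unit average, is
$$\varrho\equiv\gamma\star\gamma^*=\sum_{n\in\Lambda_\tau}\varrho_ne_n,\qquad\varrho_n=(-1)^{jk}e^{-\pi\sigma|n|^2/2}.\tag{9}$$
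For rectangular tori this formula was found in [13].

## III. 3D Twisted Holographic Superconductor at Finite Twist

The $(2+1)$-dimensional model of [9] is a scalar with $m^2=-2$ on a fixed dyonic black brane. In horizon units the background has $B=2h$, $\phi=2q(z-1)$ and $f=1+(h^2+q^2)z^4-(1+h^2+q^2)z^3$.

The field strength of (4) does not depend on $x$ or $y$, so all commutators drop out of the NC Maxwell equations. Thus (4) solves them for every $\theta$. For $\hat\Phi=Z(z)\gamma$ the exact scalar equation is
$$Z''+\Big(\frac{f'}f-\frac2z\Big)Z'+\Big(\frac{\phi^2}{f^2}+\frac2{z^2f}-\frac{\hat B}f\Big)Z=0 .\tag{10}$$
Let $\lambda_0(h,q)$ be the largest value of $\hat B$ for which (10) has a regular, source-free solution. It does not depend on $\theta$, and the exact onset condition is
$$\frac{2h}{1-2h\theta}=\lambda_0(h,q).\tag{11}$$
Expanding the left side gives the factor $1+2h\theta$ of [9].

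The deformation of the holographic dictionary can also be resummed. We use the standard scalar flow [15], $\partial_\theta\hat\Phi=-\frac14\epsilon^{ij}\hat A_i\star(\partial_j+\hat D_j)\hat\Phi$. The Hermitian part of its generator is $-\hat B/4$, so for a localized profile
$$\int d^2x\,|\hat\Phi|^2=\sqrt{1-\theta B}\int d^2x\,|\Phi|^2 .$$
The flow commutes with $\partial_z$. The same factor therefore multiplies the radial kinetic term and the counterterm, and it replaces $1-h\theta$ in the one-point function of [9]. This factor depends on the choice of SW map for the scalar, whereas the results below do not.

## IV. 4D Twisted Holographic Superconductor at Finite Twist

In the $(3+1)$-dimensional model of [9] the gauge field is dynamical, $m^2=-3$, and
$$ds^2=z^{-2}\big(-f\,dt^2+dz^2/f+d\vec x^{\,2}\big),\qquad f=1-z^4,$$
in units $\pi T=1$. We consider static fields that depend on $x,y,z$, with gauge components $\hat A_t,\hat A_x,\hat A_y$. Setting $\hat\Phi=z\Psi$ in (3) gives the free energy
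$$\Omega=\int_0^1\!\frac{dz}z\Big\langle\tfrac12\hat F_{xy}^2+\tfrac f2(\partial_z\hat A_i)^2-\tfrac12(\partial_z\hat A_t)^2-\tfrac1{2f}(\nabla_i\hat A_t)^2+f|\partial_z\Psi|^2+z^2|\Psi|^2+|\hat D_i\Psi|^2-\tfrac1f|\hat A_t\star\Psi|^2\Big\rangle ,\tag{12}$$
where all squares are $\star$-squares and $|\Psi|^2=\Psi\star\Psi^*$.

Define
$$L=-z\,\partial_z\frac fz\partial_z,\qquad L_t=-fz\,\partial_z\frac1z\partial_z,\qquad(v_1,v_2)=\int_0^1v_1v_2\frac{dz}z .$$
The field equations are
$$(L+z^2-\hat D_i\hat D_i)\Psi=f^{-1}\hat A_t\star\hat A_t\star\Psi,\tag{13}$$
$$(L_t-\nabla_i\nabla_i)\hat A_t=-\{\hat A_t,\Psi\star\Psi^*\}_\star,\tag{14}$$
$$L\hat A_i+\epsilon_{ij}\nabla_j\hat F_{xy}+\tfrac if[\hat A_t,\nabla_i\hat A_t]_\star=J_i,\tag{15}$$
with $J_\mu=-i\hat D_\mu\Psi\star\Psi^*+\text{c.c.}$ Varying $\hat A_z$ adds a constraint, which is a linear relation among $\nabla_i\partial_z\hat A_i$, $[\hat A_t,\partial_z\hat A_t]_\star$ and $J_z$.

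At $z=0$ we fix the chemical potential $\hat A_t=\mu$ and the spatial potential of (4), and we require $\Psi=O(z^2)$. At the horizon all fields are regular and $\hat A_t=0$. The normal state is (4) with $\phi=\mu(1-z^2)$.

### A. Critical magnetic field

Let $-B_0$ be the lowest eigenvalue, and $\psi>0$ the eigenfunction, of the commutative radial problem
$$(L+z^2-V)\psi=-B_0\psi,\qquad V=\frac{\phi^2}f=\mu^2\frac{1-z^2}{1+z^2},\qquad(\psi,\psi)=1.\tag{16}$$
Thus $B_0$ is the undeformed critical field, with no matching approximation. It increases with $\mu$ and vanishes at some $\mu_c$. In the parametrization of [9], $T/T_c=(\mu_c/\mu)^{1/3}$. We assume $T<T_c$ throughout.

By (6) and (13), condensation starts at $\hat B=B_0$. Hence
$$\boxed{B_c=\frac{B_0}{1+\theta B_0}}\qquad(\theta B_0>-1).\tag{17}$$
If $\theta B_0\le-1$, then $\hat B<1/|\theta|\le B_0$ for every $B>0$, and no such field restores the normal state.

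Appendix B gives the bounds
$$\mu^2-4\sqrt{2\mu^2+1}\le B_0\le\mu^2-4.\tag{18}$$
With units restored, $B_0$ therefore grows like $T^{-4}$ as $T\to0$ at fixed $T_c$. The truncation (1) thus fails at low temperature for every $\theta\neq0$. For $\theta>0$ the critical field saturates at $1/\theta$, and for $\theta<0$ it diverges at a nonzero temperature.

### B. Condensate and free energy

Just below $B_c$ we expand in the amplitude $\varepsilon$ at fixed $\theta$:
$$\Psi=\varepsilon\psi\gamma+O(\varepsilon^3),\qquad\hat A=\phi\,dt+\hat Bx\,dy+\varepsilon^2a+O(\varepsilon^4),\qquad B_0-\hat B=O(\varepsilon^2).$$
Put $u=\psi^2$. From $\hat D_+\gamma=0$ and $\nabla_i\varrho=\hat D_i\gamma\star\gamma^*+\text{c.c.}$ we obtain $J_i=-\varepsilon^2u\,\epsilon_{ij}\nabla_j\varrho$. The commutator in (15) is $O(\varepsilon^4)$. Equations (14) and (15) are then solved by
$$a_t=-2\sum_n\varrho_ne_n\,(L_t+p_n)^{-1}\phi u,\qquad a_i=-\epsilon_{ij}\nabla_j\sum_n\varrho_ne_n\,(L+p_n)^{-1}u .\tag{19}$$
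Each term of the $\hat A_z$ constraint vanishes at this order. The induced magnetic field is $\varepsilon^2\mathcal B$, where $\mathcal B=-\sum_np_n\varrho_ne_n(L+p_n)^{-1}u$.

We now project (13) onto $\psi\gamma$, using (6). The term $\hat D_-\hat D_+$ contributes only at order $\varepsilon^5$, since $\hat D_+\gamma=O(\varepsilon^2)$ and $\hat D_+\Psi=O(\varepsilon^3)$. The $O(\varepsilon^3)$ part of $\Psi$ drops out by (16). What remains is
$$B_0-\hat B=\varepsilon^2\beta,\qquad\beta=\int_0^1\frac{dz}z\,u\,\big\langle(\mathcal B-2\phi a_t/f)\star\varrho\big\rangle .$$
Inserting (9) and (19), and setting $\hat B=B_0$ in $\beta$, gives
$$\boxed{\beta(\sigma,\tau)=\sum_{n\in\Lambda_\tau}e^{-\pi\sigma|n|^2}K\big(2\pi\sigma B_0|n|^2\big),\qquad\sigma=1+\theta B_0,}\tag{20}$$
$$K(p)=4\big(\phi u/f,\,(L_t+p)^{-1}\phi u\big)-p\big(u,(L+p)^{-1}u\big).\tag{21}$$

The kernel $K$ is the five-dimensional counterpart of the one in [5], and it does not depend on $\theta$. The whole effect of the twist on $\beta$ is the dilation $\Lambda_\tau\to\sqrt\sigma\,\Lambda_\tau$.

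The two terms of $K$ describe electric repulsion and magnetic attraction. Appendix B shows that $K$ decreases from a positive to a negative value, so the sign of $\beta$ is not evident. In Appendixes B and C we prove that
$$\beta(\sigma,\tau)\ge K(2B_0)\sum_{n\in\Lambda_\tau}e^{-\pi\sigma|n|^2}>0\tag{22}$$
for all $T<T_c$, $\sigma>0$ and $\tau$. Every lattice branch therefore grows continuously into the region $B<B_c$.

At order $\varepsilon^4$, the functional (12) contains a term quadratic in $a$ and a term linear in $a$. The linear term equals $\varepsilon^4\beta$, and on shell the quadratic term is minus one half of it. Relative to the normal state, $\Omega$ thus changes by $(\hat B-B_0)\varepsilon^2+\frac12\beta\varepsilon^4$.

Write $\psi\simeq cz^2$ and $\hat\Phi\simeq\mathcal Oz^3$ near the boundary. Using $d\hat B/dB=\sigma^2$ and $d^2X=\sigma\,d^2x$, the gauge-invariant mean-square condensate and the free energy per unit physical volume are
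$$\langle\mathcal O\star\mathcal O^*\rangle=\frac{c^2\sigma^2}{\beta}(B_c-B),\qquad\Delta\Omega_{\rm phys}=-\frac{\sigma^3}{2\beta}(B_c-B)^2 .\tag{23}$$
These expressions hold to leading order in $B_c-B$ and to all orders in $\theta$. They contain no free normalization, since (16) fixes $c$.

### C. Shape of the vortex lattice

By (23), the preferred lattice at fixed $T$, $\mu$ and $B$ minimizes $\beta$. A minimizer exists, because the bound (22) diverges when the lattice degenerates. Define
$$\delta=\frac{\mu^2-B_0}{B_0},\qquad\sigma_+=\frac{2\sqrt3}\pi\Big(1+\frac23\delta\Big).\tag{24}$$
The following statements hold at every $T<T_c$ and are proved in Appendix C.

- **Case 1:** $0<\sigma\le2/3$. The triangular lattice is the unique minimizer.
- **Case 2:** $\sigma>\sigma_+$. The triangular lattice is a strict local *maximum* of $\beta$, so every small shear lowers its free energy.
- **Case 3:** $\sigma$ sufficiently large. Every minimizer is exactly rectangular. Its aspect ratio lies between $c_1\sigma$ and $c_2\sigma$, where $c_1,c_2>0$ depend only on $\mu$.

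The twist therefore drives a structural transition at every temperature.

At low temperature, (18) gives $\delta\to0$, so $\sigma_+\to2\sqrt3/\pi<1.103$. The threshold is nearly sharp in this limit. For all sufficiently small $T/T_c$, Appendix C shows that the triangular lattice is
$$\text{a strict local minimum for }0\le\theta B_0\le0.09,\qquad\text{a strict local maximum for }\theta B_0\ge0.103.\tag{25}$$
A twist that lowers the critical field by ten percent is thus enough to destroy the triangular lattice. Moreover, $\theta B_0\to\infty$ as $T\to0$ for any fixed $\theta>0$. Cooling along the critical curve therefore always reaches Case 2.

## V. Conclusion and Outlook

We have solved the onset problem of both models of [9] at finite twist. For the model with a dynamical gauge field we have also determined the condensate and the free energy. The shift of the critical field amounts to the relabeling $B\to\hat B$. The change of lattice symmetry cannot be produced by relabeling the field, so it is a more distinctive boundary signature of bulk noncommutativity. It occurs because a positive twist moves the reciprocal lattice to momenta at which magnetic attraction dominates.

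These results concern the probe model at leading order of the Abrikosov expansion, whose convergence we have not examined. We compared straight vortex lines on Bravais lattices with one flux quantum per cell. Larger cells, or states far from the normal one, could have lower free energy, although they cannot restore the stability lost in Case 2. We have not identified the global minimizer between Cases 1 and 3. That question and the inclusion of gravitational backreaction remain open.

## Appendix A: Lattice states

For a Schwartz function $F(\xi)$, define
$$\Psi_F=\sum_le^{i\pi\tau_1l^2}F(x-lb/\hat B)\star e^{ilby}.$$
The background derivatives act on $F$ as $\hat D_x=\partial_\xi$ and $\hat D_y=-i\hat B\xi$. Let $k_x=2\pi\hat B(j\tau_1-k)/b$ and $d_j=\sigma jb/(2\hat B)$. By (2), left multiplication by $e_n$ sends $F(\xi)$ to $e^{ik_x\xi}F(\xi+2d_j)$, up to a constant phase. This space of fields is therefore preserved by the covariant derivatives and by periodic gauge fields. Within it, the kernel of $\hat D_+=\partial_\xi+\hat B\xi$ is spanned by (8).

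In the double sum for a product, put $j=l-l'$ and $t=(l+l')/2$. Equation (2), followed by Poisson summation in $t$, gives
$$\begin{aligned}\Psi_{F_1}\star\Psi_{F_2}^*&=\sum_je^{ijby}\sum_{t\in\mathbb Z+j/2}e^{2\pi i\tau_1jt}\,F_1\big(x-\tfrac{tb}{\hat B}-d_j\big)F_2^*\big(x-\tfrac{tb}{\hat B}+d_j\big)\\&=\frac{\hat B}b\sum_{j,k}(-1)^{jk}e_n\int d\xi\,e^{-ik_x\xi}F_1(\xi-d_j)F_2^*(\xi+d_j).\end{aligned}$$
The cell average is proportional to $\int F_1F_2^*$. With respect to this inner product, which is the one used in Sec. IV B, the $\hat D_i$ are anti-Hermitian and real periodic fields are Hermitian.

For $F_1=F_2=e^{-\hat B\xi^2/2}$, the integral is proportional to $\exp[-(k_x^2+\sigma^2j^2b^2)/4\hat B]=e^{-p_n/4\hat B}$. This proves (9).

## Appendix B: Radial estimates

**1. Bounds on $B_0$.** For $\chi=z^{\sqrt2}$ we have
$$L\chi/\chi=(2\sqrt2-2)z^{-2}+(2\sqrt2+2)z^2\ge4 .$$
For regular $v=O(z^2)$, integration by parts gives $(v,Lv)-(v^2,L\chi/\chi)=\int f\chi^2[(v/\chi)']^2dz/z\ge0$. Hence
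$$L\ge4 .\tag{B1}$$
Together with $V\le\mu^2$, this gives the upper bound in (18). In particular $\omega\equiv\sqrt{2\mu^2+1}>3$.

Next take $\chi=z^2e^{-\omega z^2/2}$. It satisfies $-z(\chi'/z)'+\omega^2z^2\chi=4\omega\chi$ and $\chi'(1)<0$, so
$$\int_0^1(\chi'^2+\omega^2z^2\chi^2)\frac{dz}z\le4\omega(\chi,\chi).$$
Since $f\le1$ and $z^2-V\le\omega^2z^2-\mu^2$, the Rayleigh principle gives the lower bound in (18). Using $4\omega\le\omega^2/4+16$, we also get
$$\mu^2\le2B_0+33 .\tag{B2}$$

**2. Spectral representation.** Let $N=(u,u)$, $P=(u,Vu)$ and $G=(u,Lu)$. Equation (16) implies
$$Lu=2(V-B_0-z^2)u-2f\psi'^2 .\tag{B3}$$
Pairing this with $u$ and using $2f\psi'^2u=\frac12fu'^2$, we find
$$0\le G\le\tfrac43(P-B_0N),\qquad B_0N\le P\le\mu^2N .\tag{B4}$$

The operator $L_t$, with Dirichlet conditions at both ends, is strictly positive and self-adjoint for the product $(v_1/f,v_2)$. We apply the spectral theorem to both terms of (21), writing $-p(L+p)^{-1}=L(L+p)^{-1}-1$. The result is
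$$\kappa(s)\equiv K(2B_0s)=\int_0^\infty\frac{d\nu(\ell)}{s+\ell}-N,\tag{B5}$$
where $\nu$ is a positive measure. By (B4), its total mass satisfies
$$|\nu|=\frac{4P+G}{2B_0}\le\Big(2+\frac83\delta\Big)N .\tag{B6}$$
Thus $\kappa$ decreases strictly from $K(0)>0$ to $-N$.

**3. Proof that $K(2B_0)>0$.** Let $E(p)$ be the first term of (21). For regular $\eta=O(z^2)$, the Cauchy-Schwarz inequality with trial function $\phi\eta$ gives
$$E(p)\ge\frac{4(\eta,Vu)^2}{Q[\eta]},\qquad Q[\eta]=\int_0^1V\big(f\eta'^2+p\eta^2\big)\frac{dz}z .\tag{B7}$$
Here we used $\int[(\phi\eta)']^2dz/z=\int\phi^2\eta'^2dz/z$, which holds because $\phi'/z$ is constant and $\phi\eta^2$ vanishes at both ends.

Set $p=2B_0$ and choose $\eta=(L+p)^{-1}u$, which is positive by the maximum principle. Equation (B3) gives the pointwise inequality $(L+p)u\le2Vu$. Therefore
$$I\equiv(\eta,Vu)\ge\tfrac12\big(\eta,(L+p)u\big)=\tfrac12N .$$
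Integration by parts gives
$$I=\big(V\eta,(L+p)\eta\big)=Q[\eta]+\tfrac12(LV,\eta^2),\qquad LV=-\frac{16\mu^2z^2}{(1+z^2)^2}\ge-4\mu^2 .$$
By (B1), $(\eta,\eta)\le N/(p+4)^2\le2I/(p+4)^2$. It follows that $Q[\eta]\le I\,[1+4\mu^2/(p+4)^2]$. Bounding the magnetic term by (B1) as well, we obtain
$$\frac{K(p)}N\ge\frac2{1+4\mu^2/(p+4)^2}-\frac p{p+4}.$$
The right side is positive exactly when $(p+8)(p+4)^2>4\mu^2p$. By (B2), $\mu^2\le p+33$, so
$$(p+8)(p+4)^2-4\mu^2p\ge p^3+(12p^2-52p+128)>0,$$
because the quadratic has negative discriminant. Hence $\kappa(1)=K(2B_0)>0$.

**4. Low temperature.** Now take $\eta=u$ in (B7), with $p$ arbitrary. Then $Q[u]\le\mu^2G+pP$, and (B4) gives $\mu^2G/P\le\frac43(\mu^2-B_0)$. The magnetic term of (21) is at least $-N$. Combining these bounds with (B6),
$$\frac2{s+2\delta/3}\le\frac1N\int\frac{d\nu(\ell)}{s+\ell}\le\frac{|\nu|}{Ns}\le\frac{2+8\delta/3}s .\tag{B8}$$
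As $\delta\to0$, the measure $\nu/N$ therefore converges weakly to a mass 2 at $\ell=0$.

## Appendix C: Lattice sums

Put $w(s)=e^{-s}\kappa(s)$, so that $\beta=\sum_nw(\pi\sigma|n|^2)$. Let $\Theta_\tau(a)=\sum_{n\in\Lambda_\tau}e^{-\pi a|n|^2}$. The function $M(r)=\int e^{-r\ell}d\nu(\ell)$ is positive and decreasing, and (B5) gives
$$\beta=\int_0^\infty M(r)\,\Theta_\tau\big(\sigma(1+r)\big)dr-N\Theta_\tau(\sigma),\qquad\kappa(1)=\int_0^\infty M(r)e^{-r}dr-N.\tag{C1}$$

**1. Positivity.** By Poisson summation, $a\Theta_\tau(a)=\Theta_\tau(1/a)$, which increases with $a$. Thus
$$\Theta_\tau(\sigma(1+r))\ge\frac{\Theta_\tau(\sigma)}{1+r}\ge e^{-r}\Theta_\tau(\sigma).$$
Inserting this in (C1) gives $\beta\ge\kappa(1)\Theta_\tau(\sigma)$, which is (22).

**2. Case 1.** We use two known theorems.

- Montgomery [8]: for every $a>0$, the triangular lattice is the unique minimizer of $\Theta_\tau(a)$.
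- Luo and Wei [16, Theorem 1.1]: for every $a\ge1$, the triangular lattice minimizes $\sum_{n\in\Lambda_\tau}\big(|n|^2-\frac1{2\pi a}\big)e^{-\pi a|n|^2}$.

Fix a non-triangular $\tau$ and set $D(a)=\sqrt a\,[\Theta_\tau(a)-\Theta_\triangle(a)]$, where $\triangle$ denotes the triangular lattice. The first theorem gives $D>0$, and the second gives $D'\le0$ for $a\ge1$. Since $D(a)=D(1/a)$, we have $D(a)\ge D(\sigma)$ whenever $\sigma\le a\le1/\sigma$. With $R=\sigma^{-2}-1$, Eq. (C1) then gives
$$\beta(\sigma,\tau)-\beta(\sigma,\triangle)\ge\frac{D(\sigma)}{\sqrt\sigma}\Big[\int_0^R\frac{M(r)\,dr}{\sqrt{1+r}}-N\Big].$$
The function $H(r)=(1+r)^{-1/2}\mathbf 1_{r<R}-e^{-r}$ is nonnegative for $r<R$ and negative afterwards. Its integral is $2/\sigma-3$, which is nonnegative for $\sigma\le2/3$. Because $M$ decreases, $\int MH\ge M(R)\int H\ge0$. The bracket is therefore at least $\kappa(1)>0$.

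**3. Case 2.** An area-preserving strain of size $\zeta$ multiplies $|n|^2$ by $\cosh\zeta+\sinh\zeta\cos2\varphi$, where $\varphi$ is the angle between $n$ and the strain axis. On each sixfold orbit of the triangular lattice, $\cos2\varphi$ averages to $0$ and $\cos^22\varphi$ to $1/2$. For any axis we thus obtain the usual second variation (cf. [14]),
$$\beta=\beta(\sigma,\triangle)+\tfrac14\mathcal S\zeta^2+O(\zeta^3),\qquad\mathcal S=\sum_{n\ne0}\big(s^2w''+2sw'\big)\Big|_{s=\pi\sigma|n|^2}.$$
By (B5),
$$s^2w''+2sw'=se^{-s}\Big\{\int\Big[\frac{2s}{(s+\ell)^3}+\frac{2(s-1)}{(s+\ell)^2}+\frac{s-2}{s+\ell}\Big]d\nu(\ell)-(s-2)N\Big\}.\tag{C2}$$
For $s\ge2$ the square bracket decreases with $\ell$, and it equals 1 at $\ell=0$. By (B6), the expression (C2) is then negative for all $s>4+8\delta/3$. The smallest value of $s$ in the sum is $s_1=2\pi\sigma/\sqrt3$. Hence $\mathcal S<0$ for $\sigma>\sigma_+$.

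**4. Case 3.** Take $|\tau_1|\le1/2$ and $|\tau|\ge1$. Put $s=\pi\sigma/\tau_2$ and $Y=\pi\sigma\tau_2\ge\sqrt3\pi\sigma/2$. Then
$$\beta=\sum_kw(sk^2)+\mathcal R,\qquad\mathcal R=2\sum_{j\ge1}\sum_kw\big(s(k-j\tau_1)^2+j^2Y\big).$$
Fix $\bar s$ with $w(\bar s)<0$. For large $\sigma$, every nonzero vector of the rectangular lattice with $s=\bar s$ contributes negatively. Any minimizer therefore satisfies
$$\beta\le K(0)-2|w(\bar s)| .\tag{C3}$$
By (22), this implies $\kappa(1)\sum_ke^{-sk^2}\le K(0)$, so $s\ge s_->0$ uniformly in $\sigma$. In that range $\mathcal R\to0$ uniformly as $\sigma\to\infty$. Since $\sum_kw(sk^2)\to K(0)$ as $s\to\infty$, Eq. (C3) also forces $s\le s_+<\infty$. Thus $\pi\sigma/s_+\le\tau_2\le\pi\sigma/s_-$.

At fixed $\tau_2$, only $\mathcal R$ depends on $\tau_1$. At large argument, (B5) gives $\kappa\to-N$ and $\kappa',\kappa''\to0$. Hence, uniformly for $s\in[s_-,s_+]$,
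$$e^Y\mathcal R\longrightarrow-2N\sum_ke^{-s(k-\tau_1)^2},$$
together with the first two $\tau_1$-derivatives. The Gaussian sum has positive Fourier coefficients, so the limit has a unique, nondegenerate minimum at $\tau_1=0$. For large $\sigma$, every minimum of $\mathcal R$ therefore lies in a neighborhood of $0$ on which $\mathcal R$ is strictly convex. As $\mathcal R$ is even in $\tau_1$, the minimum is exactly at $\tau_1=0$.

**5. Proof of (25).** The second statement is Case 2. For the first, (B8), (C2) and dominated convergence give
$$\mathcal S/N\longrightarrow\sum_{n\neq0}s(4-s)e^{-s}\qquad(\delta\to0),$$
uniformly for $1\le\sigma\le1.09$. In this range $3.6<s_1<3.96$.

The shells of the triangular lattice are $s=ts_1$ with $t=1,3,4,7,\dots$. The first three contain six vectors each, and a general shell contains at most $6t$. The limit is therefore at least
$$6s_1e^{-s_1}\Big[0.04-24e^{-7.2}-48e^{-10.8}-\sum_{t\ge7}4t^3e^{-3.6(t-1)}\Big].$$
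The three subtracted terms are smaller than $0.018$, $0.001$ and $10^{-5}$, respectively. Hence $\mathcal S>0$ for all sufficiently small $\delta$.
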